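\documentclass{amsart}
\usepackage{geometry,amssymb,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\br}{\mathbf r}
\newcommand{\ba}{\mathbf a}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\R}{\mathbb R}
\newcommand{\sS}{\mathsf S}
\newcommand{\sK}{\mathsf K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Embedded eigenvalues on surfaces of revolution]{Embedded eigenvalues for the Neumann-Poincar\'e operator\\ on every surface of revolution with an outward conical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Neumann-Poincar\'e (NP) operator has infinitely many embedded eigenvalues on every surface of revolution with a smooth profile and an outward conical point. This was known for small, nearly flat conical perturbations of a sphere. The eigenvalues that are isolated within their own Fourier component obey a Weyl law with an explicit constant, and for a generic profile there are no other nonzero eigenvalues. Neither the symmetry nor the direction of the cone can be dropped from the hypotheses. A generic non-symmetric perturbation, supported in any given patch, removes all nonzero embedded eigenvalues, and for every inward angle there is a surface of revolution that has none.
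\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma\subset\R^3$ be the connected boundary of a bounded Lipschitz domain $\Omega$, with surface measure $d\sigma$ and outward unit normal $\bnu$. We normalize the adjoint NP operator and the single-layer operator as in \cite{LPS}:
\[
K_\Gamma u(\br)=\frac1{2\pi}\int_\Gamma\frac{\la\br-\br',\bnu_\br\ra}{|\br-\br'|^3}\,u(\br')\,d\sigma(\br'),\qquad
S_\Gamma u(\br)=\frac1{2\pi}\int_\Gamma\frac{u(\br')}{|\br-\br'|}\,d\sigma(\br').
\]
Completing $L^2(\Gamma)$ in the norm $\la S_\Gamma u,u\ra^{1/2}$ gives the energy space $\mathcal E\simeq H^{-1/2}(\Gamma)$. On this space $K_\Gamma$ is self-adjoint, with essential spectrum contained in $(-1,1)$ \cite{KPS,McLean}. An eigenvalue is \emph{embedded} if it belongs to the essential spectrum.

For planar curves with corners, embedded eigenvalues were observed numerically in \cite{HKL} and shown to exist in \cite{LS}. In three dimensions, Helsing and Perfekt \cite{HP} determined the essential spectrum created by a rotationally symmetric conical point. Li, Perfekt and Shipman \cite{LPS} then constructed surfaces with infinitely many embedded eigenvalues by attaching a small, nearly flat cone to a sphere. They obtain one eigenvalue in each of infinitely many Fourier components, and they expect such eigenvalues to disappear when the symmetry is broken. Our aim is to remove the restrictions on the shape and the angle, to count the eigenvalues, and to confirm this expectation.

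Throughout, a \emph{surface of revolution} is generated by a simple $C^\infty$ curve $\gamma(t)=(r(t),z(t))$, $0\le t\le L$, parametrized by arc length, with
\[
r>0\text{ on }(0,L),\qquad r(0)=r(L)=0,\qquad r'(0)>0>r'(L),\qquad z(0)<z(L).
\]
The curvature of $\gamma$ is $\kappa=r'z''-z'r''$. At the two poles, $\Omega$ has half-opening angles $\alpha_1,\alpha_2\in(0,\pi)$ given by $\cos\alpha_1=z'(0)$ and $\cos\alpha_2=z'(L)$. A pole is an \emph{outward} conical point if $\alpha_j<\pi/2$ and an \emph{inward} one if $\alpha_j>\pi/2$. The value $\alpha_j=\pi/2$ is allowed.

\begin{theorem}\label{thm:main}
If $\Gamma$ is any surface of revolution with an outward conical point, then $K_\Gamma\colon\mathcal E\to\mathcal E$ has infinitely many embedded eigenvalues.
\end{theorem}

The operator $K_\Gamma$ is the orthogonal sum of its Fourier components $K^n$, $n\in\mathbb Z$. Let $N_\pm(\lambda)$ be the number of embedded eigenvalues $\lambda'$ with $\pm\lambda'>\lambda$, counted with multiplicity. Let $N^{\mathrm d}_\pm(\lambda)\le N_\pm(\lambda)$ count only those that arise as discrete eigenvalues of the components. Put
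\[
p(t,\eta)=\frac{r\kappa+z'\eta^2}{(1+\eta^2)^{3/2}},\qquad
E_\pm=\frac{2}{3^{3/2}}\max\{0,\pm\cos\alpha_1,\pm\cos\alpha_2\}.
\]
Thus $E_+>0$ when there is an outward conical point, and $E_->0$ when there is an inward one.

\begin{theorem}\label{thm:weyl}
Let $\Gamma$ be a surface of revolution, and fix a sign for which $E_\pm>0$. Then
\[
\lim_{\lambda\downarrow0}\lambda^2N^{\mathrm d}_\pm(\lambda)=W_\pm(\Gamma):=\frac1{8\pi}\iint_{\{\pm p>E_\pm\}}p(t,\eta)^2\,\frac{dt\,d\eta}{r(t)}<\infty .
\]
The constant $W_+(\Gamma)$ is strictly positive whenever $E_+>0$.
\end{theorem}

Next let $P\subset\Gamma$ be a nonempty open set whose closure misses the axis. Let $\mathcal F(P)$ be the Fr\'echet space of real smooth functions supported in $\overline P$. If $P$ is rotationally invariant, let $\mathcal F_{\rm rot}(P)$ be the subspace of invariant functions. For $f$ in a small open neighborhood of $0$, set $\Gamma_f=\{\br+f(\br)\bnu_\br:\br\in\Gamma\}$. A property is \emph{generic} if it holds on a countable intersection of open dense subsets of this neighborhood.

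\begin{theorem}\label{thm:generic}
Let $\Gamma$ be a surface of revolution.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For generic $f\in\mathcal F(P)$, the operator $K_{\Gamma_f}$ has no nonzero embedded eigenvalue. Its essential spectrum is that of $K_\Gamma$.
\item For generic $f\in\mathcal F_{\rm rot}(P)$, no Fourier component of $K_{\Gamma_f}$ has a nonzero eigenvalue in its own essential spectrum. Hence, if $E_\pm>0$, the full counting function of $\Gamma_f$ satisfies $\lambda^2N_\pm(\lambda)\to W_\pm(\Gamma_f)$.
\end{enumerate}
\end{theorem}

So Theorem~\ref{thm:main} fails without symmetry. It also fails for every inward angle.

\begin{theorem}\label{thm:inward}
For every $\alpha\in(\pi/2,\pi)$ there is a surface of revolution with $\alpha_1=\alpha_2=\alpha$ whose NP operator has no nonzero embedded eigenvalue.
\end{theorem}

We do not determine whether $0$ is an eigenvalue. For a non-generic profile, we prove only the lower bound $N_\pm\ge N_\pm^{\rm d}$ for the full counting function.

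The proofs rest on the following observations.
\begin{enumerate}[label=(\alph*)]
\item In the variable $x=\int dt/r$, the operator $2nK^n$ is semiclassical, with parameter $1/n$ and symbol $p$. Its essential spectrum tends to $[-E_-,E_+]$.
\item Where $\Gamma$ is widest, $p$ reaches at least $2/3^{3/2}$. This exceeds $E_+$ for every angle, so $K^n$ has on the order of $|n|$ discrete eigenvalues.
\item An eigenvalue that persists in the essential spectrum under all perturbations forces a pointwise bilinear identity between an eigenfunction and a generalized eigenfunction. Rapidly oscillating perturbations show that no such identity can hold.
\item For a circular profile with inward conical points, $K^n$ is a positive perturbation of the operator of a straight cone.
\end{enumerate}

The use of one Fourier component's eigenvalues inside another's essential spectrum comes from \cite{LS,LPS}. The principal symbol of $K_\Gamma$ and the Weyl law for smooth surfaces are due to Miyanishi \cite{Mi} and Miyanishi and Rozenblum \cite{MR}. Fourier components on smooth surfaces of revolution were studied in \cite{Tori,FK}. Generic absence of embedded eigenvalues has classical precedents for other operators \cite{CdV,AHS}, and generic simplicity of NP eigenvalues on smooth surfaces is proved in \cite{AKMP}. For Theorem~\ref{thm:generic} we use weighted spaces of the kind applied to conical tips in \cite{BCR}, a form of Grieser's variation formulas \cite{Gr}, and Henry's method of rapidly oscillating perturbations \cite{He}.

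Section~\ref{sec:prelim} sets up the operators. Theorems~\ref{thm:main} and~\ref{thm:weyl} are proved in Section~\ref{sec:count}, and Theorems~\ref{thm:generic} and~\ref{thm:inward} in Section~\ref{sec:pert}. Four technical lemmas are proved in Section~\ref{sec:est}.

\section{Preliminaries}\label{sec:prelim}

We transfer the operators to a cylinder, identify the essential spectrum, and put the Fourier components in semiclassical form.

\subsection*{Notation}
We write $\la x\ra=(1+|x|^2)^{1/2}$ and $D=-i\partial_x$, and $a\lesssim b$ means $a\le Cb$. For a self-adjoint operator $Q$, let $\pos(Q)$ be the supremum of the dimensions of subspaces on which $Q$ is positive definite. This quantity is monotone and subadditive, and $\pos(T^*QT)\le\pos(Q)$. The half-lines $J_1=(-\infty,0]$ and $J_2=[0,\infty)$ correspond to the two poles. We fix smooth real functions $\psi_1,\psi_2$ on $\R$ with $\psi_1^2+\psi_2^2=1$, such that $\psi_j=1$ far out on $J_j$.

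\subsection{Rotational symmetry}
Let $\theta$ be the angle of rotation and let $x=\int_{L/2}^t dt/r$. This is arc length along $\gamma$ for the hyperbolic metric $(dr^2+dz^2)/r^2$. The surface without its poles becomes the cylinder $M=\R\times(\R/2\pi\mathbb Z)$, and $d\sigma=r^2dx\,d\theta$. We represent a density $u$ by $g=r^{3/2}u$ and a potential $w$ by $r^{1/2}w$, so that $\int uw\,d\sigma$ becomes the pairing of $L^2(M)$. Put
\[
\chi=1+\frac{|\gamma(t)-\gamma(t')|^2}{2r(t)r(t')},\qquad
\Theta=2r(t)\frac{\la\gamma(t)-\gamma(t'),(z'(t),-r'(t))\ra}{|\gamma(t)-\gamma(t')|^2}-z'(t),
\]
and $R^2=2(\chi-\cos(\theta-\theta'))$. Here $\chi$ is the hyperbolic cosine of the hyperbolic distance, and $|\br-\br'|^2=r(t)r(t')R^2$. Since the kernel of $K_\Gamma$ is $-\partial_\nu$ of that of $S_\Gamma$, the two operators become operators $\sS$ and $\sK$ on $M$ with kernels
\begin{equation}\label{eq:kernels}
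\sS=\frac1{2\pi R},\qquad \sK=\frac{z'(t)}{4\pi R}+\frac{(\chi-1)\Theta}{2\pi R^3}.
\end{equation}
For the straight cone of angle $\alpha_j$ we have
\[
\chi-1=\frac{\cosh((x-x')\sin\alpha_j)-1}{\sin^2\alpha_j},\qquad z'=\cos\alpha_j,\qquad\Theta=-\cos\alpha_j .
\]
The corresponding operators $\sS_j,\sK_j$ are convolutions. Their multipliers are denoted by $s_j(\zeta),k_j(\zeta)$, where $\zeta=(\xi,n)\in\R\times\mathbb Z$.

For a perturbed surface $\Gamma_f$, we transport densities to $\Gamma$ as measures and potentials as functions. This gives operators $\sS_f,\sK_f$ on $M$.

Let $\mathcal S^m$ be the class of symbols $\sigma(x,\xi,n)$ having $x$-independent limits $\sigma_1,\sigma_2$ such that
\[
|\partial_x^a\partial_\xi^b\sigma|+e^{c|x|}|\partial_x^a\partial_\xi^b(\sigma-\sigma_j)|\le C_{ab}\la\zeta\ra^{m-b},\qquad x\in J_j .
\]
Here $c>0$ is a small constant depending on $\Gamma$. The next lemma is proved in Section~\ref{sec:pf-symb}.

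\begin{lemma}\label{lem:symb}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The kernels of $\sS,\sK$ are $O((1+d^{-1})e^{-c|x-x'|})$, where $d$ is the distance in $M$. For $x\in J_j$, their differences from the kernels of $\sS_j,\sK_j$ obey this bound with an extra factor $e^{-c|x|}$. The multipliers $s_j,k_j$ are real and even in each variable. They extend holomorphically to $|\operatorname{Im}\xi|<c$ and tend to $0$ as $|\zeta|\to\infty$, uniformly in smaller strips.
\item On the $n$th Fourier component, $\sS$ and $\sK$ act as $s(x,D,n)$ and $k(x,D,n)$, where $s,k$ have limits $s_j,k_j$ and
\[
s-\la\zeta\ra^{-1}\in\mathcal S^{-2},\qquad k-\frac{z'\xi^2+r\kappa n^2}{2\la\zeta\ra^3}\in\mathcal S^{-2}.
\]
\item The energy norm is equivalent to the norm of $g$ in $H^{-1/2}(M)$, and $s_j\gtrsim\la\zeta\ra^{-1}$.
\item Statements \textup{(i)} and \textup{(iii)} hold for $\sS_f,\sK_f$, with the same $\sS_j,\sK_j$. These are pseudodifferential operators of order $-1$ that depend continuously on $f$, and smoothly on the parameter in a smooth family of perturbations supported in $\overline P$. As $f\to0$ in $\mathcal F_{\rm rot}(P)$, the symbols of $\sS_f-\sS$ and $\sK_f-\sK$, which have zero limits, tend to $0$ in $\mathcal S^{-1}$. Outside any neighborhood of $\overline P$ they tend to $0$ in $\mathcal S^{-3}$.
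\end{enumerate}
\end{lemma}

\subsection{The essential spectrum}
For $|\beta|$ small compared with $c$, let $X_\beta=\{g:e^{\beta|x|}g\in L^2(M)\}$. By Lemma~\ref{lem:symb}, the operators
\begin{equation}\label{eq:compact}
\sK_f-\psi_1\sK_1\psi_1-\psi_2\sK_2\psi_2\qquad\text{and}\qquad[\psi_j,\sK_j]
\end{equation}
are compact on $X_\beta$ and on $H^{-1/2}(M)$. If $\lambda$ is nonzero and is not a value of $k_1$ or $k_2$, then $\sum_j\psi_j(\lambda-\sK_j)^{-1}\psi_j$ is a parametrix for $\lambda-\sK_f$. Conversely, translations along $J_j$ produce a singular sequence for each value of $k_j$. Thus, in agreement with \cite{HP},
\[
\sigma_{\rm ess}(K^n)=\{0\}\cup k_1(\R,n)\cup k_2(\R,n)=:[-e_n^-,e_n^+],\qquad
\sigma_{\rm ess}(K_{\Gamma_f})=\bigcup_n\,[-e_n^-,e_n^+].
\]
The first formula also holds for $\Gamma_f$ with $f\in\mathcal F_{\rm rot}(P)$. If $E_\pm>0$, then $e_n^\pm>0$ for every $n$, because $k_j=\cos\alpha_j/(2|\xi|)+O(\xi^{-2})$ for fixed $n$. For Theorem~\ref{thm:inward} we also need the known fact that an inward conical point contributes only nonpositive essential spectrum, that is, $k_j\le0$ for $\alpha_j>\pi/2$. See \cite[Section~2.2]{LPS}, where it is deduced from \cite[Theorem~7.5]{BCC}.

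\subsection{Semiclassical form of the Fourier components}\label{sec:semi}
We use the standard calculus \cite[Chapter~4]{Zw}. For an order function $m$, the class $S(m)$ consists of symbols $\sigma(x,\eta)$ all of whose derivatives are $O(m)$, uniformly in $h\in(0,1]$. Composition of the operators $\sigma(x,hD)$ maps $S(m)\times S(m')$ to $S(mm')$, with the usual expansion in powers of $h$. Symbols in $S(1)$ give uniformly bounded operators on $L^2(\R)$, which are compact if the order function tends to $0$. We also use the Weyl law \cite[Chapter~9]{DS}: if $\sigma\in S(1)$ is real, independent of $h$, and tends to $0$ at infinity, and if $E>0$ and $|\{\sigma=E\}|=0$, then the Weyl quantization $\sigma^w=\sigma(x,hD)+O(h)$ satisfies
\begin{equation}\label{eq:weyl}
2\pi h\pos(\sigma^w-E)\to|\{\sigma>E\}|,\qquad h\to0 .
\end{equation}

Since $K^{-n}=K^n$, let $n\ge0$. Put $h=1/\max(n,1)$ and $\Lambda=\la hD\ra^{1/2}$, and define
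\[
B_n=h^{-1}\Lambda\,s(x,D,n)\,\Lambda,\qquad A_n=2h^{-2}\Lambda\,s(x,D,n)\,k(x,D,n)\,\Lambda .
\]
These are bounded self-adjoint operators on $L^2(\R)$. Under the substitution $g=\Lambda v$, they represent the energy form and the form of $2h^{-1}K^n$, up to a common positive factor. Regard $p$ as a function of $(x,\eta)$. By Lemma~\ref{lem:symb}(ii),
\begin{equation}\label{eq:AB}
B_n=I+O(h),\qquad A_n=p^w+O(h)
\end{equation}
in operator norm. In particular $\|K^n\|\lesssim h$. The symbols of $B_n$ and $A_n$ have limits $b_{j,h}$ and $b_{j,h}k_{j,h}$ along $J_j$, where
\begin{equation}\label{eq:limits}
b_{j,h}=h^{-1}\la\eta\ra s_j(\eta/h,n)=1+O(h),\qquad k_{j,h}=2h^{-1}k_j(\eta/h,n)=\frac{\eta^2\cos\alpha_j}{\la\eta\ra^3}+O(h),
\end{equation}
with remainders in $S(1)$. More precisely, let $m_j=\la x\ra^{-N}$ on $J_j$ and $m_j=1$ elsewhere. Composition in the classes $S(m_j\la\eta\ra^a)$ shows that, for every $N$,
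\begin{equation}\label{eq:decay}
\begin{gathered}
\text{the symbols of $A_n$ and $B_n-I$ lie in $S(\la\eta\ra^{-1})$,}\\
\text{and differ from their $j$th limits by elements of $S(m_j\la\eta\ra^{-1})$.}
\end{gathered}
\end{equation}

The even function $\eta^2\la\eta\ra^{-3}$ has nondegenerate maxima at $\pm\sqrt2$, with value $2/3^{3/2}$. Hence $E_n^\pm:=2h^{-1}e_n^\pm\to E_\pm$. Moreover, if $\cos\alpha_j\ne0$, there are $c_0>0$ and $\eta_{j,h}\to\sqrt2$ such that, for large $n$ and with $\pm$ the sign of $\cos\alpha_j$,
\begin{equation}\label{eq:nondeg}
b_{j,h}\,(E_n^\pm\mp k_{j,h})\ge c_0\min\{1,(|\eta|-\eta_{j,h})^2\}.
\end{equation}

\section{Eigenvalues of the Fourier components}\label{sec:count}

We count the discrete eigenvalues of each component and then sum over $n$. We treat positive eigenvalues. For negative ones, replace $K^n$ and $p$ by $-K^n$ and $-p$.

\subsection{Counting up to the essential spectrum}
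The following estimates control the edge of the essential spectrum. They are proved in Section~\ref{sec:pf-edge}.

\begin{lemma}\label{lem:edge}
Let $q\ge0$ be a bounded function on $\R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $q$ is real-analytic and $\liminf_{|\xi|\to\infty}q>0$. There are a finite-dimensional space $\Pi$ of functions with finitely supported Fourier transforms and a linear map $\pi\colon L^2(\R)\to\Pi$ such that, for all large $N$,
\[
\|\la x\ra^{-N}(v-\pi v)\|^2\lesssim\la q(D)v,v\ra .
\]
\item Suppose that $q\ge c_0\min\{1,(|\eta|-\eta_0)^2\}$ with $\eta_0\ge1$. For $C_0>0$ and all large $\rho$,
\[
\pos\big(C_0(\rho+|x|)^{-4}-q(hD)\big)\lesssim1+\frac1{h\rho},
\]
with constants depending only on $c_0$ and $C_0$.
\end{enumerate}
\end{lemma}

For $E\ge0$, let $\mathcal N_n(E)$ be the number of eigenvalues of $K^n$ larger than $\max(e_n^+,hE/2)$. By the min-max principle,
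\[
\mathcal N_n(E)=\pos(Q),\qquad Q=A_n-E'B_n,\qquad E'=\max(E,E_n^+).
\]
The limits of the symbol of $Q$ are $-q_j$, where $q_j=b_{j,h}(E'-k_{j,h})\ge0$.

\begin{lemma}\label{lem:count}
Suppose that $E_+>0$. Then $\mathcal N_n(0)<\infty$ for every $n$. The set $\{p>E_+\}\subset\R^2$ has finite area, and, uniformly in $E\ge0$,
\[
\lim_{n\to\infty}\frac{\mathcal N_n(E)}{n}=\frac1{2\pi}\big|\{p>\max(E,E_+)\}\big| .
\]
\end{lemma}

\begin{proof}
First fix $n$ and take $E=0$. The functions $q_j$ are real-analytic and tend to $E_n^+>0$ at infinity. Let $N$ and $\pi_j$ be given by Lemma~\ref{lem:edge}(i) for $q_j(h\xi)$. By \eqref{eq:decay},
\[
Q=-\sum_{j=1,2}\psi_jq_j(hD)\psi_j+\la x\ra^{-N}T\la x\ra^{-N}
\]
with $T$ compact and self-adjoint. If $\pi_j(\psi_jv)=0$ for $j=1,2$, the first term contributes at most $-\delta\|\la x\ra^{-N}v\|^2$ to $\la Qv,v\ra$, for a fixed $\delta>0$. Since $T\le\delta$ on a subspace of finite codimension, so is $Q\le0$. Thus $\mathcal N_n(0)<\infty$.

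Now fix $E$ and let $n\to\infty$, so that $E'\to E_*:=\max(E,E_+)>0$. Let $\psi\in C_c^\infty(\R)$ with $0\le\psi\le1$. The nonzero level sets of $p$ and $\psi^2p$ have measure zero, since these functions are analytic in $\eta$ and vanish at $\eta=\infty$. For $\delta>0$ and large $n$, \eqref{eq:AB} gives $\psi Q\psi\ge(\psi^2p)^w-E_*-\delta$. Applying \eqref{eq:weyl}, and then letting $\delta\to0$ and $\psi\uparrow1$, we obtain
\begin{equation}\label{eq:lower}
\liminf2\pi h\pos(Q)\ge|\{p>E_*\}| .
\end{equation}

For the upper bound, take $\rho$ large and choose smooth real functions with $\phi_0^2+\phi_1^2+\phi_2^2=1$. Here $\phi_0$ has compact support and $\phi_j$ is supported in $J_j\cap\{|x|\ge\rho\}$. Each $\phi_i$ is constant near $\pm\infty$, so
\[
Q-\sum_i\phi_iQ\phi_i=\sum_i\phi_i[\phi_i,Q]
\]
has its symbol in $hS(\la x\ra^{-4})$. This operator is therefore at most $C_\rho h\la x\ra^{-4}=C_\rho h\sum_i\phi_i^2\la x\ra^{-4}$. By \eqref{eq:decay}, $\phi_j(Q+q_j(hD))\phi_j\le C\phi_j^2\la x\ra^{-4}$, with $C$ independent of $\rho$. Choose $\psi=1$ on the support of $\phi_0$. For large $n$, depending on $\rho$ and $\delta$, we get
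\[
Q\le\phi_0\big((\psi^2p)^w-E_*+\delta\big)\phi_0+\sum_{j=1,2}\phi_j\big(C_0(\rho+|x|)^{-4}-q_j(hD)\big)\phi_j,
\]
with $C_0$ independent of $\rho$. Each $q_j$ satisfies the hypothesis of Lemma~\ref{lem:edge}(ii). This follows from \eqref{eq:nondeg} if $\cos\alpha_j>0$, and from $q_j\ge E_+/2$ otherwise. Hence, for $\delta<E_*$,
\[
\limsup2\pi h\pos(Q)\le|\{\psi^2p>E_*-\delta\}|+C/\rho<\infty .
\]
Together with \eqref{eq:lower}, this shows that $|\{p>E_*\}|$ is finite. Letting $\delta\to0$ and then $\rho\to\infty$ proves convergence for each $E$. The convergence is uniform because the functions $\mathcal N_n$ are monotone, vanish beyond a fixed value of $E$, and have a continuous limit after division by $n$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:weyl}}
\begin{proof}
The essential spectrum of $K_\Gamma$ contains $[0,e_0^+]$, where $e_0^+>0$, and $\|K^n\|\lesssim1/|n|$. By Lemma~\ref{lem:count}, all but finitely many of the positive discrete eigenvalues of the components are therefore embedded eigenvalues of $K_\Gamma$. Thus
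\[
N_+^{\rm d}(\lambda)=2\sum_{n\ge1}\mathcal N_n(2n\lambda)+O(1),
\]
and only terms with $n\lesssim1/\lambda$ contribute. Put $G(E)=|\{p>\max(E,E_+)\}|$. Lemma~\ref{lem:count} turns the sum into a Riemann sum:
\[
\lambda^2N_+^{\rm d}(\lambda)=\frac{\lambda^2}{\pi}\sum_{n\ge1}nG(2n\lambda)+o(1)\longrightarrow\frac1{4\pi}\int_0^\infty E\,G(E)\,dE=\frac1{8\pi}\iint_{\{p>E_+\}}p^2\,dx\,d\eta .
\]
This is $W_+(\Gamma)$, since $dx=dt/r$.

Let $r$ attain its maximum at $t_0$. The outward normal there points away from the axis, so $z'(t_0)=1$ and $\kappa(t_0)=-r''(t_0)\ge0$. Since $\cos\alpha_j<1$,
\[
p(t_0,\sqrt2)\ge2/3^{3/2}>E_+ .
\]
Hence $W_+(\Gamma)>0$. The function $N_+^{\rm d}(\lambda)$ is finite for each $\lambda>0$ and unbounded as $\lambda\downarrow0$, so there are infinitely many distinct embedded eigenvalues.
\end{proof}

\begin{remark}
If there is an inward conical point and $r\kappa+2z'<2\min_j\cos\alpha_j$ at some point of the profile, then $-p(\cdot,\sqrt2)>E_-$ there, and $W_-(\Gamma)>0$. A sufficiently curved circular groove achieves this. Thus every inward angle also admits surfaces with infinitely many embedded eigenvalues.
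\end{remark}

\section{The NP operator on perturbed surfaces}\label{sec:pert}

We prove the two parts of Theorem~\ref{thm:generic} together. In case (b), we fix $n\ge0$, restrict all spaces to functions of the form $v(x)\cos n\theta$, and allow only rotationally invariant perturbations. In either case, let $\Sigma$ be the essential spectrum of the operator under consideration. It is an interval containing $0$ and is independent of $f$. We may assume that $\Sigma\ne\{0\}$.

\subsection{Decaying and growing solutions}
For small $\beta>0$, call $(\lambda,\beta)$ \emph{regular} if $\lambda\ne0$ and $\lambda\ne k_j(\xi+i\beta,n)$ for $j=1,2$, all real $\xi$, and all relevant $n$. This condition is open in $\lambda\in\mathbb C$. By \eqref{eq:compact} and the evenness of $k_j$, it implies that $\lambda-\sK_f$ is Fredholm on $X_\beta$ and on $X_{-\beta}$. We write $\ker_{\pm\beta}$ and $\ind_{\pm\beta}$ for kernels and indices on these spaces.

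\begin{lemma}\label{lem:weights}
Let $\lambda\in\Sigma\setminus\{0\}$. For all small $\beta>0$, the pair $(\lambda,\beta)$ is regular and every finite-energy solution of $\sK_fg=\lambda g$ belongs to $X_\beta$. For every regular pair $(\lambda,\beta)$,
\[
\dim\ker_{-\beta}(\lambda-\sK_f)>\dim\ker_\beta(\lambda-\sK_f).
\]
\end{lemma}

\begin{proof}
Since $\sK_f$ has order $-1$, we have $g\in L^2(M)$. By Lemma~\ref{lem:symb}, the right side of
\[
(\lambda-\sK_j)\psi_jg=(\psi_j\sK_f-\sK_j\psi_j)g
\]
lies in $X_{\beta_0}$ for a fixed $\beta_0>0$. The Fourier transform of $\psi_jg$ therefore extends meromorphically to a strip. Its poles are among the zeros of $\lambda-k_j(\cdot,n)$, of which there are finitely many in total. It has no real pole, since it is square integrable. For $\beta$ smaller than the distance from the nonreal zeros to $\R$, the pair is regular, and the Paley--Wiener theorem gives $g\in X_\beta$.

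Now let $(\lambda,\beta)$ be regular. As $X_\beta\subset\mathcal E$, the operator $z-\sK_f$ is injective on $X_\beta$ for nonreal $z$. Hence $\ind_\beta(\lambda-\sK_f)\le0$. If the index were zero, the analytic Fredholm theorem would make $(z-\sK_f)^{-1}$ holomorphic on $X_\beta$ in a punctured disc about $\lambda$. Since $X_\beta$ is dense in $\mathcal E$, Stone's formula would then show that $\lambda$ is isolated in the spectrum. This is impossible because $\Sigma$ is an interval. So the index is negative.

The transpose $\sK_f^t$ differs from $\sK_f$ by a compact operator, since the $\sK_j$ are symmetric. By duality, $\ind_{-\beta}(\lambda-\sK_f)=-\ind_\beta(\lambda-\sK_f)\ge1$, and the cokernel on $X_{-\beta}$ has the dimension of $\ker_\beta(\lambda-\sK_f^t)$. By Plemelj's identity $\sS_f\sK_f=\sK_f^t\sS_f$, the operator $\sS_f$ maps $\ker_\beta(\lambda-\sK_f)$ injectively into that space. The inequality follows.
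\end{proof}

\subsection{Persistent eigenvalues}
Let $I\subset\Sigma$ be a compact interval such that $(\lambda,\beta)$ is regular for all $\lambda\in I$. For a compact interval $I'\subset I$, put
\[
m(f,I')=\sum_{\lambda\in I'}\dim\ker_\beta(\lambda-\sK_f),\qquad Z(I,\beta)=\{f:m(f,I)\ge1\}.
\]
Injectivity is an open condition among Fredholm operators, so $Z(I,\beta)$ is closed. By Lemma~\ref{lem:weights}, countably many such sets cover all $f$ for which there is an eigenvalue in $\Sigma\setminus\{0\}$. We must show that they have empty interior.

\begin{lemma}\label{lem:persist}
If $Z(I,\beta)$ has an interior point, there are a nonempty open set $O$ and a continuous function $\lambda\colon O\to I$, smooth along smooth families, such that the spaces $\ker_{\pm\beta}(\lambda(f)-\sK_f)$ have constant, nonzero dimensions on $O$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_m$ be a real basis of $\ker_\beta(\lambda_0-\sK_{f_0})$, orthonormal in $\mathcal E$. Let $Y$ be the complement in $X_\beta$ defined by $\la\sS_{f_0}g_i,g\ra=0$ for all $i$. It contains the range $Y_0$ of $\lambda_0-\sK_{f_0}$. Choose a bounded projection $\Pi_0$ onto $Y_0$ that annihilates every $g_i$. For $(z,f)$ near $(\lambda_0,f_0)$, the map $\Pi_0(z-\sK_f)\colon Y\to Y_0$ is invertible. So there is a unique $G_l(z,f)\in g_l+Y$ with $\Pi_0(z-\sK_f)G_l=0$. The matrix
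\[
T(z,f)=\big(\la\sS_{f_0}g_i,(z-\sK_f)G_l(z,f)\ra\big)_{i,l=1}^m
\]
is holomorphic in $z$, and $T(z,f_0)$ is $z-\lambda_0$ times the identity. The space $\ker_\beta(z-\sK_f)$ lies in the span of the $G_l$, and so injects into $\ker T(z,f)$. By Rouch\'e's theorem, the eigenvalues of $\sK_f$ on $X_\beta$ near $\lambda_0$ have total multiplicity at most $m$. If one of them has multiplicity $m$, it is the only zero of $\det T(\cdot,f)$ near $\lambda_0$, and it equals
\begin{equation}\label{eq:contour}
\frac1{2\pi im}\oint z\,\frac{\partial_z\det T(z,f)}{\det T(z,f)}\,dz .
\end{equation}
In particular, $m(\cdot,I')$ is finite and upper semicontinuous.

Among all pairs $(O,I')$ with $O$ nonempty and open and $m(\cdot,I')\ge1$ on $O$, choose one for which $\min_Om(\cdot,I')$ is least. After shrinking $O$, the function $m(\cdot,I')$ is constant. Suppose that some $f\in O$ has two distinct eigenvalues in $I'$. Split $I'=I_1\cup I_2$ at a point between them that is not an eigenvalue. Near $f$, the upper semicontinuous functions $m(\cdot,I_1)$ and $m(\cdot,I_2)$ have constant sum, so both are constant and positive. This contradicts minimality. Hence there is exactly one eigenvalue $\lambda(f)\in I'$, given locally by \eqref{eq:contour}. Finally, shrink $O$ to a neighborhood of a point where $\dim\ker_{-\beta}(\lambda(f)-\sK_f)$ is least.
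\end{proof}

In this situation the kernels vary continuously with $f$, and smoothly along smooth families. By the jump relation, a density is determined by its single-layer potential off the surface. After shrinking $O$, an element of either kernel is therefore specified by the values of its potential at a fixed finite set of points. Keeping these values constant, and using Lemma~\ref{lem:weights}, we obtain real, linearly independent densities $u_f$ and $u_f^\sharp$ in $\ker_\beta$ and $\ker_{-\beta}$, respectively. We now suppress $f$ and work on $\Gamma_f$, with tangential gradient $\nabla$. Put
\[
\tilde u=u^\sharp-\frac{\la Su,u^\sharp\ra}{\la Su,u\ra}\,u\ne0,\qquad w=Su,\quad\tilde w=S\tilde u,\qquad\ba=\nabla w,\quad\tilde\ba=\nabla\tilde w,\qquad\mu=1-\lambda^2>0 .
\]
By elliptic regularity, these functions are smooth away from the poles, with the same dependence on $f$ as the kernels.

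Let $V$ be a real smooth function with compact support in the image $P_f\subset\Gamma_f$ of $P$. There is a perturbation $f_1$ such that the surfaces $\Gamma_{f+\varepsilon f_1}$ are normal graphs over $\Gamma_f$ with initial velocity $V$. A dot denotes the derivative at $\varepsilon=0$ in this parametrization. We extend it complex-linearly in $V$. The following lemma is proved in Section~\ref{sec:pf-var}.

\begin{lemma}\label{lem:var}
For every $f\in O$ and every such $V$,
\begin{equation}\label{eq:golden}
\int_{\Gamma_f}V(\mu u\tilde u-\ba\cdot\tilde\ba)\,d\sigma=0 .
\end{equation}
Let $V=\psi e^{i\tau\varphi}$, where $\psi$ is a smooth cutoff, $\varphi$ is real, and $\omega=\nabla\varphi$ has unit length near the support of $\psi$. As $\tau\to\infty$, we have $\dot\lambda=O(1)$ and, in $L^2(P_f)$,
\begin{equation}\label{eq:rule}
\frac\lambda\tau\dot u=V(u+i\,\omega\cdot\ba)+o(1),\qquad\frac\lambda\tau\dot\ba=V(i\mu u-\omega\cdot\ba)\,\omega+o(1),\qquad\frac1\tau\dot w=o(1).
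\end{equation}
The same formulas hold for $\tilde u,\tilde\ba,\tilde w$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:generic}}
\begin{proof}
Suppose that some $Z(I,\beta)$ has an interior point. Any pointwise identity among the functions above that holds on an open subset of $O\times P$ can be differentiated along $V=\psi e^{i\tau\varphi}$. The derivatives of $\lambda$, of $r$, and of the metric are $O(1)$. Dividing by $\tau$ and using \eqref{eq:rule}, we see that the identity is annihilated by the derivation
\[
\delta u=u+i\,\omega\cdot\ba,\qquad\delta\ba=(i\mu u-\omega\cdot\ba)\,\omega,\qquad\delta w=0,
\]
which acts in the same way on $\tilde u,\tilde\ba,\tilde w$. In case (a), $\omega$ can be any unit tangent vector at a given point. In case (b), it is the direction of the profile.

In case (a), \eqref{eq:golden} gives $\mu u\tilde u-\ba\cdot\tilde\ba=0$ on $O\times P$. When $\delta$ is applied the imaginary terms cancel, leaving
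\[
\mu u\tilde u+(\omega\cdot\ba)(\omega\cdot\tilde\ba)=0 .
\]
Summing over two orthogonal directions $\omega$ and adding the original identity gives $u\tilde u=0$.

In case (b), let $u,w,\tilde u,\tilde w$ stand for the coefficients of $\cos n\theta$, and put $a=\partial_tw$ and $\tilde a=\partial_t\tilde w$. Integrating \eqref{eq:golden} in $\theta$, and then applying $\delta$ twice, we obtain in turn
\[
\mu u\tilde u-a\tilde a-\frac{n^2}{r^2}w\tilde w=0,\qquad\mu u\tilde u+a\tilde a=0,\qquad\mu u\tilde u-a\tilde a=0 .
\]
Hence $u\tilde u=0$ and $n\,w\tilde w=0$.

In case (a), and in case (b) with $n=0$, one of $u,\tilde u$ vanishes on an open subset of $O\times P$. Say it is $u$. Then $\delta u=0$ gives $\ba=0$ there. In case (b) with $n\ge1$, one of $w,\tilde w$ vanishes on an open subset. Say it is $w$. Then $\ba=0$ there, and $\delta\ba=0$ gives $u=0$. The argument for $\tilde u$ or $\tilde w$ is identical.

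In every case, then, there is a surface $\Gamma_f$ with an open piece on which one of our two densities, say $u$, vanishes together with $\nabla Su$. The potential of $u$ is harmonic across this piece, and its normal derivative there is $(1-\lambda)u=0$. By unique continuation it is constant near the piece, and hence on both components of $\R^3\setminus\Gamma_f$. The jump relation gives $u=0$, a contradiction.

Thus all the sets $Z(I,\beta)$ are closed and nowhere dense. This proves (a). Taking the union over $n$ proves the first assertion of (b). It follows that $N_\pm=N_\pm^{\rm d}$ for $\Gamma_f$, and Theorem~\ref{thm:weyl} gives the second.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inward}}
Given $\alpha\in(\pi/2,\pi)$, let $\Gamma^\alpha$ be generated by the part of the unit circle $(r+\cos\alpha)^2+z^2=1$ that lies in $r\ge0$. Then $z'=r+\cos\alpha$, so $\alpha_1=\alpha_2=\alpha$. Fix a rotationally invariant $P$. The next lemma is proved in Section~\ref{sec:pf-apple}.

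\begin{lemma}\label{lem:apple}
For all $f$ in a neighborhood of $0$ in $\mathcal F_{\rm rot}(P)$, and for every $n$, the $n$th Fourier component of $K_{\Gamma^\alpha_f}$ has no spectrum below $-e_n^-$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:inward}]
Choose $f$ in this neighborhood that satisfies Theorem~\ref{thm:generic}(b). A negative eigenvalue of $K_{\Gamma_f^\alpha}$ would be an eigenvalue of some $K^n$. By Lemma~\ref{lem:apple} it would lie in $[-e_n^-,0)$, which Theorem~\ref{thm:generic}(b) excludes. Positive eigenvalues are not embedded, because $k_j\le0$.
\end{proof}

\section{Kernel and operator estimates}\label{sec:est}

It remains to prove Lemmas~\ref{lem:symb}, \ref{lem:edge}, \ref{lem:var}, and~\ref{lem:apple}.

\subsection{Proof of Lemma~\ref{lem:symb}}\label{sec:pf-symb}
\begin{proof}
Let $\vartheta(t)=\log(t/(L-t))$. A direct computation gives
\[
\chi-1=F(t,t')\big(\cosh(\vartheta(t)-\vartheta(t'))-1\big),\qquad
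F=\frac{|\gamma(t)-\gamma(t')|^2}{(t-t')^2}\,\frac{t(L-t)}{Lr(t)}\,\frac{t'(L-t')}{Lr(t')} .
\]
The functions $F$ and $\Theta$ are smooth on $[0,L]^2$, with $F>0$ and $\Theta(t,t)=r\kappa-z'$. The function $d\vartheta/dx=Lr/(t(L-t))$ is smooth and positive on $[0,L]$. At the $j$th pole, $F$, $\Theta$, and $d\vartheta/dx$ equal $\sin^{-2}\alpha_j$, $-\cos\alpha_j$, and $\sin\alpha_j$. A smooth function of $t$ approaches its endpoint values exponentially fast in $x$, together with all its $x$-derivatives.

Write $y=x'-x$, take $\theta'=0$ and $|\theta|\le\pi$, and regard the kernels \eqref{eq:kernels} as functions of $(x,y,\theta)$. Then $d^2=y^2+\theta^2$. For $d\ge1$ we have $R^2\gtrsim\chi\gtrsim e^{c'|y|}$, and all derivatives of $\chi$ are $O(\chi)$. So the kernels and their derivatives decay exponentially in $y$. If $|y|\le|x|/2$, replacing $F,\Theta,z'$, and $d\vartheta/dx$ by their values at the pole gains a factor $e^{-c|x|}$ in these bounds. If $|y|>|x|/2$, the same factor comes from the decay in $y$, after decreasing $c$.

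For $d\le2$, we have $\chi-1=\frac12y^2F_0(x,y)$ with $F_0$ smooth and positive and $F_0(x,0)=1$. Thus $R/d$ is smooth and positive in polar coordinates for $(y,\theta)$, and
\[
\sS=\frac1{2\pi d}+\sS',\qquad\sK=\frac{z'}{4\pi d}+\frac{(r\kappa-z')y^2}{4\pi d^3}+\sK',
\]
where $\sS',\sK'$ are smooth in polar coordinates. All these terms have bounded derivatives in $x$ and converge exponentially along $J_j$ to those of the cone. This proves the kernel bounds in (i). The kernels of $\sS_j,\sK_j$ are real, even in $y$ and in $\theta$, and integrable against $e^{\beta|y|}$ for $\beta<c$. This gives the rest of (i).

The remainders satisfy $|\partial_{y,\theta}^\iota\sS'|+|\partial_{y,\theta}^\iota\sK'|\lesssim d^{-|\iota|}$. After a cutoff, a dyadic decomposition shows that their Fourier transforms are symbols of order $-2$. The transforms of $1/(2\pi d)$ and $y^2/(2\pi d^3)=\partial_\theta^2d/(2\pi)$ are $|\zeta|^{-1}$ and $n^2|\zeta|^{-3}$. The part of each kernel away from the diagonal contributes a symbol of order $-\infty$. Applying the same estimates to the differences from the cone kernels proves (ii).

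By (ii), $\la\sS g,g\ra\lesssim\|g\|^2_{H^{-1/2}(M)}$. For the converse, consider the maps $v\mapsto r^{\varsigma-1}v$. For $\operatorname{Re}\varsigma=0$ they are isometries $L^2(M)\to L^2(\Gamma)$. For $\operatorname{Re}\varsigma=1$ they map $H^1(M)\to H^1(\Gamma)$ with norm $O(1+|\operatorname{Im}\varsigma|)$, because the Dirichlet integral is conformally invariant and $r$ and $\partial_x\log r$ are bounded. By interpolation, $r^{-1/2}\colon H^{1/2}(M)\to H^{1/2}(\Gamma)$ is bounded. By duality, $\|g\|_{H^{-1/2}(M)}\lesssim\|u\|_{H^{-1/2}(\Gamma)}$. The norms are therefore equivalent on $C_c^\infty(M)$, which is dense in both spaces. Translating $g$ to infinity along $J_j$ gives $s_j\gtrsim\la\zeta\ra^{-1}$. This proves (iii).

Finally, the kernels of $\sS_f-\sS$ and $\sK_f-\sK$ vanish unless one of the two points lies in $\overline P$. Near the diagonal they are $d^{-1}$ times functions that are smooth in polar coordinates. Away from the diagonal they are smooth and decay exponentially, because of the factor $(r(t)r(t'))^{1/2}$ in the transported kernels. In both regions they depend smoothly on the embedding and vanish for $f=0$. For $x$ outside a neighborhood of $\overline P$, only the smooth part is present. The proof of (iii) is unaffected by the perturbation, and (iv) follows.
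\end{proof}

\subsection{Proof of Lemma~\ref{lem:edge}}\label{sec:pf-edge}
\begin{proof}
In (i), the function $q$ has finitely many zeros $\xi_l$, all of order at most $2k$ for some $k\ge1$. Write $v=v_*+\sum_lv_l$, where $\hat v_l$ is the restriction of $\hat v$ to a small interval about $\xi_l$. Then
\[
\|v_*\|^2+\sum_l\|(D-\xi_l)^kv_l\|^2\lesssim\la q(D)v,v\ra .
\]
Let $T_l$ be the Taylor polynomial of degree $k-1$ of $e^{-i\xi_lx}v_l$ at $0$, and put $\pi v=\sum_le^{i\xi_lx}T_l$. Taylor's formula gives $|e^{-i\xi_lx}v_l-T_l|\le|x|^{k-1/2}\|(D-\xi_l)^kv_l\|$. This proves (i) for $N\ge k+1$.

For (ii), let $\Pi_\pm$ be the spectral projections of $hD$ onto $|\eta\mp\eta_0|<1/2$, and let $\Pi_*=I-\Pi_+-\Pi_-$. With $\mathcal V=C_0(\rho+|x|)^{-4}$, we have $\mathcal V\le3\sum_i\Pi_i\mathcal V\Pi_i$. On the range of $\Pi_*$, the form $3\mathcal V-q(hD)$ is negative for large $\rho$. On the range of $\Pi_\pm$, it is at most $3\mathcal V-c_0(hD\mp\eta_0)^2$, which is unitarily equivalent to $3\mathcal V-c_0h^2D^2$. On each half-line, the real null solutions of this last operator are the multiples of
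\[
(\rho+|x|)\sin\Big(\frac{(3C_0/c_0)^{1/2}}{h(\rho+|x|)}+\text{const}\Big).
\]
They have $O(1+1/(h\rho))$ zeros, and Sturm's oscillation theorem gives the bound.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:var}}\label{sec:pf-var}
\begin{proof}
Let $U$ be the single-layer potential of $u$, and let $\mathcal D$ be the double-layer potential, normalized by $\mathcal D1=2$ inside the surface. The interior traces are
\[
U=Su,\qquad\partial_\nu U=(1-K)u,\qquad\mathcal D\phi=(1+K^*)\phi,\qquad\partial_\nu\mathcal D\phi=:H\phi .
\]
The operator $H$ is symmetric. Away from the poles it is a pseudodifferential operator with principal symbol $|\xi|$. It satisfies Calder\'on's identity $HS=1-K^2$ \cite[Chapters~6--8]{McLean}. By density, this identity holds on $X_{\pm\beta}$ when tested against smooth functions supported away from the poles.

First move the surface while keeping the measure $u\,d\sigma$ fixed. Then $\dot U=-\mathcal D(Vu)$ off the surface, and $\dot\bnu=-\nabla V$. The derivative of the trace of $U$ is $\dot U+V\partial_\nu U$. Since $U$ is harmonic, the derivative of the measure $\partial_\nu U\,d\sigma$ is $(\partial_\nu\dot U-\dv(V\nabla Su))\,d\sigma$. Therefore
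\begin{equation}\label{eq:shape}
\dot Su=-K^*(Vu)-VKu,\qquad\dot Ku=H(Vu)+\dv(V\nabla Su).
\end{equation}
From now on $\dot u$ is the derivative of the density as a measure. It differs from the derivative as a function by $O(|V|)$, which does not affect \eqref{eq:rule}. Differentiating $Ku=\lambda u$ gives
\begin{equation}\label{eq:diff}
(\lambda-K)\dot u=H(Vu)+\dv(V\ba)-\dot\lambda u .
\end{equation}
Pair this with $\tilde w=S\tilde u$. The left side vanishes by Plemelj's identity, the pairing being that of $X_\beta$ with $X_{-\beta}$. Since $H\tilde w=\mu\tilde u$, we obtain
\[
\dot\lambda\,\la Su,\tilde u\ra=\int V(\mu u\tilde u-\ba\cdot\tilde\ba)\,d\sigma .
\]
This proves \eqref{eq:golden}, because $\la Su,\tilde u\ra=0$. The same computation with $u$ in place of $\tilde u$ shows that $|\dot\lambda|\lesssim\sup|V|$.

Now let $V=\psi e^{i\tau\varphi}$. The right side of \eqref{eq:diff} is $\tau V(u+i\omega\cdot\ba)+O(1)$ in $X_\beta$. After division by $\tau$ it is bounded and tends weakly to $0$. At each normalization point, the potential of $\dot u$ equals $\mathcal D(Vu)=O(1)$. The operator $\lambda-K$, together with these point evaluations, is injective with closed range. Hence $\tau^{-1}\dot u$ is bounded and tends weakly to $0$. The operators $K$ and $S$ are compact from $X_{\pm\beta}$ to $L^2(P_f)$, so $\tau^{-1}K\dot u$ and $\tau^{-1}S\dot u$ tend to $0$ in that space. The first formula in \eqref{eq:rule} now follows from \eqref{eq:diff}, and it holds on every compact set away from the poles.

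By \eqref{eq:shape},
\[
\dot w=S\dot u-K^*(Vu)-\lambda Vu .
\]
This gives the third formula. Locally, $\nabla S$ has order $0$ and principal symbol $i\xi/|\xi|$, its off-diagonal part is compact, and $\nabla K^*$ is bounded. Consequently,
\[
\frac\lambda\tau\dot\ba=i\omega V(u+i\omega\cdot\ba)-i\lambda^2\omega Vu+o(1)=V(i\mu u-\omega\cdot\ba)\,\omega+o(1),
\]
which is the second formula.

The same argument on $X_{-\beta}$ proves \eqref{eq:rule} for $u^\sharp$. By \eqref{eq:shape} and the weak convergence of $\tau^{-1}\dot u$ and $\tau^{-1}\dot u^\sharp$, the derivatives of $\la Su,u^\sharp\ra$ and $\la Su,u\ra$ are $o(\tau)$. Hence \eqref{eq:rule} holds for $\tilde u$ as well.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:apple}}\label{sec:pf-apple}
\begin{proof}
An isometry of the hyperbolic half-plane takes the circular profile to a ray at angle $\alpha$ to the axis. So $\chi$ is the same as for the straight cone. On a unit circle $\Theta=r-z'$, which here equals $-\cos\alpha$. By \eqref{eq:kernels},
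\[
\sS=\sS_1,\qquad\sK=\sK_1+\tfrac12r\,\sS_1 .
\]
It follows that
\[
Q_n:=A_n+E_n^-B_n=q(hD)+\ell(hD)\,r\,\ell(hD),
\]
where $q=b_{1,h}(k_{1,h}+E_n^-)\ge0$ and $\ell=\la\eta\ra^{-1/2}b_{1,h}>0$. Both terms are nonnegative. We claim that there is an $N\ge2$ such that, for each $\psi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$,
\begin{equation}\label{eq:coercive}
\|\psi v\|^2+h^2\|\la x\ra^{-N}v\|^2\lesssim\la Q_nv,v\ra,\qquad\text{uniformly in }n\ge0 .
\end{equation}

First let $n$ be large. Write $v=v_*+v_++v_-$, where $v_\pm=\phi_\pm(hD)v$ and $\phi_\pm$ is a smooth cutoff to a fixed small neighborhood of $\pm\eta_{1,h}$. By \eqref{eq:nondeg},
\[
\|v_*\|^2+\|(hD\mp\eta_{1,h})v_\pm\|^2\lesssim\la Q_nv,v\ra .
\]
Let $\tilde\psi\in C_c^\infty(\R)$ equal $1$ near the support of $\psi$. Then $\|\tilde\psi\,\ell(hD)v\|^2\lesssim\la Q_nv,v\ra$, since $r$ is bounded below on compact sets. Write $v_\pm=(\phi_\pm/\ell)(hD)\,\ell(hD)v$. The operator $\psi\,(\phi_\pm/\ell)(hD)(1-\tilde\psi)$ has its symbol in $h^2S(\la x\ra^{-2})$, so
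\[
\|\psi v_\pm\|^2\lesssim\la Q_nv,v\ra+h^4\|\la x\ra^{-2}v\|^2 .
\]
The elementary inequality $\|\la x\ra^{-2}y\|^2\lesssim\|y'\|^2+\|\psi y\|^2$, applied to $y=e^{\mp i\eta_{1,h}x/h}v_\pm$, gives
\[
h^2\|\la x\ra^{-2}v_\pm\|^2\lesssim\la Q_nv,v\ra+h^2\|\psi v_\pm\|^2 .
\]
Adding these estimates and absorbing the $h^4$ term proves \eqref{eq:coercive} for large $n$, with $N=2$.

For each of the finitely many remaining $n$, take $N$, $\Pi$, and $\pi$ from Lemma~\ref{lem:edge}(i). If \eqref{eq:coercive} failed, there would be a sequence with $\|\la x\ra^{-N}v_k\|=1$ and $\la Q_nv_k,v_k\ra\to0$. Then $v_k-\pi v_k\to0$ in the weighted norm. A subsequence therefore converges in that norm to some nonzero $v\in\Pi$. The operator $\ell(hD)$ is bounded in the weighted norm, and $r^{1/2}\ell(hD)v_k\to0$ in $L^2$. So $\ell(hD)v=0$. Since $\ell$ has no zeros, $v=0$, a contradiction. This proves \eqref{eq:coercive}.

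Let $Q_{n,f}$ be formed from $\sS_f,\sK_f$ in the same way as $Q_n$, and put $\Delta_n=Q_{n,f}-Q_n$. By Lemma~\ref{lem:symb}(iv) and the composition formula, the symbol of $\Delta_n$ tends to $0$ in $S(\la x\ra^{-2N})$ as $f\to0$, uniformly in $n$. Outside any neighborhood of $\overline P$, it tends to $0$ in $h^2S(\la x\ra^{-2N})$. Choose $\psi=1$ also near $\overline P$. Then the symbol of $\Delta_n-\psi\Delta_n\psi$ tends to $0$ in $h^2S(\la x\ra^{-2N})$, and hence
\[
|\la\Delta_nv,v\ra|\le o(1)\big(\|\psi v\|^2+h^2\|\la x\ra^{-N}v\|^2\big),\qquad f\to0,
\]
uniformly in $n$. By \eqref{eq:coercive}, $Q_{n,f}\ge0$ for all $n$ once $f$ is small. This says that $K^n\ge-e_n^-$ on $\Gamma_f^\alpha$.
\end{proof}

\end{document}
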